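\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\textsf{Step #1:}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Example}[Theorem]{\sc Example}

\begin{document}

\title[Subnormal shifts on tridiagonal and band spaces]{Tridiagonal kernels and subnormal shifts, with a Berger theorem for band kernels}
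\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal H$ be a Hilbert space of analytic functions with an orthonormal basis $\{(a_n+b_nz)z^n\}_{n\geq 0}$, $a_n\neq 0$. We determine when the shift $M_z$ on $\mathcal H$ is subnormal, which answers a question of Adams, Feldman and McGuire. Subnormality forces
\[
b_n/a_n=c\,q^n\,\Pi(n)\qquad(n\geq 0),
\]
where $0<q\leq 1$ and $\Pi$ is a Blaschke-type product in which every pole lies an integer distance to the left of the corresponding zero. We describe these products, and we prove that each of the resulting sequences, with its first term deleted, comes from a subnormal shift. Combined with a family of Hausdorff moment conditions, the product formula gives a necessary and sufficient condition on $\{a_n\}$ and $\{b_n\}$.

We also extend Berger's theorem to every finite bandwidth $J$. The subnormal shifts of bandwidth at most $J$ come precisely from those measures $\mu$ for which the product $z_0\cdots z_J$ has a rotation invariant distribution under $\prod_{i<j}|z_i-z_j|^2\,d\mu(z_0)\cdots d\mu(z_J)$.
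\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Subnormal weighted shifts are described by a classical theorem of Berger, and of Gellar and Wallen (see \cite{Conway, GW, Shields}). Suppose that the monomials form an orthogonal basis of a Hilbert space of analytic functions, so that the shift $M_z$ is a weighted shift. Then $M_z$ is a subnormal contraction if and only if $\{\|z^n\|^2\}_{n\geq0}$ is a \textit{Hausdorff moment sequence}, that is, the moment sequence of a positive measure on $[0,1]$. Equivalently, the subnormal weighted shifts are the operators $M_z$ on $P^2(\mu)$ with $\mu$ rotation invariant. Here $P^2(\mu)$ is the closure of $\C[z]$ in $L^2(\mu)$.

Adams and McGuire \cite{AM} initiated the study of \textit{tridiagonal spaces}, which have an orthonormal basis $\{(a_n+b_nz)z^n\}_{n\geq0}$. Adams, Feldman and McGuire \cite{AFMtalk, AFM} asked when the shift on such a space is subnormal. They constructed large families of examples, among them the Aronszajn sum of $H$ and $(1-z)H$, where $H$ is the Hardy or the Bergman space. A related conjecture of theirs on sums of kernels was disproved by Ghara and Kumar \cite{GK}. Das and Sarkar \cite[Section 6]{DS} characterized the quasinormal tridiagonal shifts and recorded the subnormal case as open. The purpose of this paper is to solve this problem. We extend both forms of Berger's theorem, the second of them to every finite bandwidth.

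Let us fix the terminology. We consider Hilbert spaces of analytic functions on a disc centred at $0$, with continuous point evaluations. Functions are identified with their germs at $0$, so the radius of the disc plays no role. Such a space $\clh$ is a \textit{band space of bandwidth at most $J$} if it has an orthonormal basis
\begin{equation}\label{eq:basis}
f_n(z)=z^np_n(z),\qquad p_n(z)=a_n+\cdots+b_nz^J,\quad a_n\neq0\qquad(n\geq0),
\end{equation}
where the $p_n$ are polynomials (cf.\ \cite{AW}). The cases $J=0$ and $J=1$ are the diagonal and the tridiagonal spaces. We impose no growth conditions on the coefficients. Subnormal operators are understood to be bounded.

Section \ref{sec:prep} contains preliminaries. In Section \ref{sec:berger} we find the measures. For a measure $\mu$ on $\C$, let $\mu^{[N]}$ be the image of
\begin{equation}\label{eq:muN}
\prod_{i<j}|z_i-z_j|^2\,d\mu(z_1)\cdots d\mu(z_N)\quad\text{under}\quad(z_1,\ldots,z_N)\mapsto z_1\cdots z_N .
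\end{equation}
Theorem \ref{thm:berger} says that \textit{the subnormal shifts of bandwidth at most $J$ are exactly the pure parts of the operators $M_z$ on $P^2(\mu)$, where $\mu$ has infinite compact support and $\mu^{[J+1]}$ is rotation invariant}. Since $\mu^{[1]}=\mu$, the case $J=0$ is Berger's theorem.

Sections \ref{sec:products}, \ref{sec:necessity} and \ref{sec:construction} form the core of the paper. In Section \ref{sec:products} we introduce a class $\clb$ of meromorphic functions. Up to unimodular convergence factors, they are the products
\[
\lambda(s)=c\,q^s\prod_i\frac{s-\alpha_i}{s-\alpha_i+\lceil2\re\alpha_i\rceil}\;\prod_j\frac{s-\rho_j}{s-\rho_j+1},
\]
where $c\in\C$, $0<q\leq1$, $\re\alpha_i>0$, the zeros satisfy a Blaschke condition, and those $\rho_j$ which lie in the open right half-plane are zeros of the Mellin transform of a positive measure on $[0,1]$. In Section \ref{sec:necessity} we prove that \textit{every subnormal shift of finite bandwidth satisfies $-b_n/a_n=\lambda(n)$ for some $\lambda\in\clb$} (Corollary \ref{cor:necessity}). In Section \ref{sec:construction} we prove the converse: \textit{for every $\lambda\in\clb$ there is a subnormal tridiagonal shift with $-b_n/a_n=\lambda(n+1)$} (Theorem \ref{thm:construction}).

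Section \ref{sec:classification} gives the criterion for an individual tridiagonal kernel (Theorem \ref{thm:main}). It consists of Berger's condition on $\{\|z^n\|^2\}$, the product formula, and one Hausdorff moment condition for each point of the open unit disc $\D$. We also draw some concrete conclusions about subnormal tridiagonal shifts.
\begin{itemize}
\item For $x,y\geq1$, the ratio $b_n/a_n=(n+x)/(n+y)$ occurs if and only if $y-x$ is a non-negative integer.
\item The ratio $2^{-n}$ occurs, while $1/(n+1)$ does not.
\item A proper subset $Z$ of $\Z_+=\{0,1,\ldots\}$ occurs as $\{n:b_n=0\}$ if and only if $\sum_{n\in Z}1/(n+1)<\infty$.
\end{itemize}

In Section \ref{sec:final} we use the criterion to compute a sharp threshold for subnormality. We also explain why it has to contain a positivity condition, and why the first term must be deleted in Theorem \ref{thm:construction}.

Several of our tools have been used before in other settings. Writing minors of a moment matrix as integrals in several variables is also the starting point of Luecking's theorem on finite rank Toeplitz operators \cite{Luecking}. Interpolation of moments by Mellin transforms is familiar from M\"untz's theorem and from the work of \v Cu\v ckovi\'c and Rao \cite{CR}. Lemma \ref{lem:domination} uses the exponential tilting of Cram\'er and Chernoff \cite{Chernoff}.

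\section{Preparatory results and an example}\label{sec:prep}

Unless stated otherwise, measures are finite positive Borel measures. A meromorphic function on a half-plane is of \textit{bounded type} if it is a quotient of two bounded analytic functions. We use the following classical facts (see \cite[Chapter 1]{dB} and \cite[Chapter II]{Garnett}), in which $f\not\equiv0$ is of bounded type on $\re s>0$.
\begin{enumerate}
\item[(F1)] The zeros $w$ of $f$ satisfy $\sum\re w/(1+|w|^2)<\infty$. Hence functions of bounded type are determined by their values at the positive integers.
\item[(F2)] The integrals
\[
\int_\R\frac{\big|\log|f(1+iy)|\big|}{1+y^2}\,dy\quad\text{and}\quad\iint_{\re s>0}\frac{\big|\log|f(s)|\big|}{|1+s|^4}\,dA(s)
\]
are finite. (After a Cayley transform, the second is an area integral over $\D$.)
\item[(F3)] If $f$ has no zeros or poles, then $\log|f|$ is a difference of positive harmonic functions.
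\item[(F4)] If $f$ is a Blaschke product, then $\limsup_{x\to+\infty}x^{-1}\log|f(x)|=0$.
\end{enumerate}

Two reductions will be convenient. The first is \textit{dilation}: replacing $f_n(z)$ by $f_n(rz)$, $r>0$, multiplies $b_n/a_n$ by $r^J$ and replaces $M_z$ by an operator unitarily equivalent to $r^{-1}M_z$. The second allows us to assume that $\C[z]\subseteq\clh$.

\begin{Lemma}\label{lem:reduction}
Let $M_z$ be bounded on a band space $\clh$ with basis \eqref{eq:basis}. Then there is a polynomial $g$ with $g(0)=1$, dividing every $p_n$, such that the band space with orthonormal basis $\{f_n/g\}$ contains $\C[z]$. The two shifts are unitarily equivalent. In particular, if $J=1$, then either $\C[z]\subseteq\clh$, or $\{b_n/a_n\}$ is constant and $M_z$ is the weighted shift with weights $\{a_n/a_{n+1}\}$.
\end{Lemma}
\begin{proof}
The set $\clh\cap\C[z]$ is an ideal $g\,\C[z]$ which contains every $f_n$. Since $g$ divides $p_0$, we may take $g(0)=1$, and then $g$ divides every $p_n$. Division by $g$ is the required unitary. If $J=1$ and $g\neq1$, then $p_n=a_ng$ for all $n$.
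\end{proof}

Suppose now that $\C[z]\subseteq\clh$. Comparing Taylor coefficients, we see that the expansion of $z^m$ involves only $f_m,f_{m+1},\ldots$. Thus
\begin{equation}\label{eq:orth}
f_n\perp z^m\qquad(m>n).
\end{equation}
In the tridiagonal case we write
\[
\lambda_n=-\frac{b_n}{a_n}\quad\text{and}\quad\gamma_n=\|z^n\|^2\qquad(n\geq0).
\]
Iterating the identity $z^n=f_n/a_n+\lambda_nz^{n+1}$ and using \eqref{eq:orth}, we obtain
\begin{equation}\label{eq:gram}
\gamma_n=\sum_{m=0}^\infty\frac{|\lambda_n\cdots\lambda_{n+m-1}|^2}{|a_{n+m}|^2},\qquad
\langle z^n,z^{n+k}\rangle=\lambda_n\cdots\lambda_{n+k-1}\,\gamma_{n+k},
\end{equation}
where empty products are equal to $1$.

The vector $1$ is cyclic for $M_z$. By Bram's theorem \cite{Bram, Conway}, $M_z$ is therefore subnormal if and only if there is a compactly supported \textit{representing measure} $\mu$, meaning that $\langle z^m,z^n\rangle=\int z^m\bar z^n\,d\mu$ for all $m,n\geq0$. The support of $\mu$ is infinite, and it lies in $\overline\D$ exactly when $M_z$ is a contraction.

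The \textit{moment functions} of a compactly supported measure $\eta$ on $\C$ are
\begin{equation}\label{eq:Fk}
F_k(s)=\int_{z\neq0}|z|^{2s}\bar z^k\,d\eta(z)\qquad(k\geq0,\ \re s>-k/2).
\end{equation}
They are analytic. If $\eta$ is a probability measure on $\overline\D$, then $|F_k|\leq1$ on the whole half-plane $\re s>-k/2$. By the Stone--Weierstrass theorem, $\eta$ is rotation invariant if and only if $F_k(n)=0$ for all $k\geq1$ and $n\in\Z_+$. In that case $F_k\equiv0$ for all $k\geq1$.

The following elementary example already shows zeros and poles at an integer distance from each other.

\begin{Example}
Let $0<|c|<1$, let $\nu\neq0$ be a measure on $(|c|^2,1]$, and put $F(s)=\int t^s\,d\nu(t)$. Let $\omega_t$ be the harmonic measure of the disc $|z|^2<t$ at $\bar c$. The measure $\mu=\int\omega_t\,d\nu(t)$ satisfies $\int z^n\bar z^{n+k}\,d\mu=c^kF(n)$. Hence the polynomials $z^n(1-\lambda_nz)$ with $\lambda_n=cF(n)/F(n+1)$ satisfy \eqref{eq:orth} in $L^2(\mu)$.
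\end{Example}

\section{Band kernels and rotation invariance}\label{sec:berger}

In this section we prove Berger's theorem for band kernels. The measures $\mu^{[N]}$ were defined in \eqref{eq:muN}. The \textit{pure part} of a subnormal operator is what remains after its largest normal summand is removed.

\begin{Theorem}\label{thm:berger}
Let $J\geq0$, and let $\mu$ be a measure on $\C$ with infinite compact support. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The measure $\mu^{[J+1]}$ is rotation invariant.
\item For each $n\geq0$ there is a polynomial $\pi_n$ with $\deg\pi_n\leq J$ and $\pi_n(0)=1$ such that $z^n\pi_n\perp z^m$ in $L^2(\mu)$ for all $m>n$.
\end{enumerate}
In this case the normal part of $M_z$ on $P^2(\mu)$ acts on the span of the indicator functions of at most $J$ atoms of $\mu$, and the pure part is the shift on the band space with orthonormal basis $\{z^n\pi_n/\|z^n\pi_n\|\}$. Every subnormal shift on a band space of bandwidth at most $J$ arises in this way, up to unitary equivalence.
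\end{Theorem}
\begin{proof}
The argument has three steps.

\step{1} For $s\geq0$ put
\[
m_{ik}(s)=\int_{z\neq0}|z|^{2s}z^i\bar z^k\,d\mu,\qquad D^N_k(s)=\det\big[m_{i,k+j}(s)\big]_{i,j=0}^{N-1},\qquad D_k^0=1.
\]
Recall Andr\'eief's identity
\[
N!\,\det\Big[\int u_iv_j\,d\mu\Big]=\int\det[u_i(z_l)]\,\det[v_j(z_l)]\,d\mu(z_1)\cdots d\mu(z_N).
\]
Together with Vandermonde's formula, it shows that $N!\,D^N_k$ is the $k$-th moment function of $\mu^{[N]}$.

If (b) holds and $k\geq1$, then the coefficients of $\pi_n$ give a linear relation between the rows of $[m_{i,k+j}(n)]_{i,j=0}^J$. So $D_k^{J+1}(n)=0$ for all $n\in\Z_+$, and (a) follows.

\step{2} Assume (a), and let $N\leq J$ be the least non-negative integer for which $\mu^{[N+1]}$ is rotation invariant. If $N=0$, take $\pi_n=1$. Let $N\geq1$. Since $m_{i+1,k+1}(s)=m_{ik}(s+1)$, the Desnanot--Jacobi identity reads
\[
D^{N+1}_k(s)\,D^{N-1}_k(s+1)=D^N_k(s)\,D^N_k(s+1)-D^N_{k+1}(s)\,D^N_{k-1}(s+1)
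\]
for $k\geq1$. The left side vanishes, and hence
\begin{equation}\label{eq:Dwave}
D^N_k(s)\,D^N_k(s+1)=D^N_{k+1}(s)\,D^N_{k-1}(s+1)\qquad(k\geq1).
\end{equation}
By the minimality of $N$, we have $D_k^N\not\equiv0$ for some $k\geq1$. These functions are analytic, so \eqref{eq:Dwave} passes this property from $k$ to $k\pm1$. Thus no $D^N_k$ vanishes identically.

Define $\pi_s(z)=\sum_{i=0}^Nc_i(s)z^i$ by $c_0=1$ and by the equations
\begin{equation}\label{eq:system}
\sum_{i=0}^Nc_i(s)\,m_{ik}(s)=0
\end{equation}
for $k=1,\ldots,N$. The determinant of this system is the Gram determinant $D_0^N(s+1)>0$. So the $c_i$ are continuous on $[0,\infty)$, and Cramer's rule gives
\begin{equation}\label{eq:cramer}
c_N(s)=(-1)^N\frac{D^N_1(s)}{D^N_0(s+1)}.
\end{equation}
Let $s>0$ lie outside the countable set of zeros of the functions $D^N_k$. Among the vectors $v_k=(m_{ik}(s))_{i=0}^N$, $k\geq1$, any $N$ consecutive ones are independent and any $N+1$ consecutive ones are dependent. By induction, they all lie in the span of $v_1,\ldots,v_N$. Therefore \eqref{eq:system} holds for every $k\geq1$. By continuity this remains true for all $s\geq0$, and $s=n$ gives (b).

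\step{3} Assume (b). Write $f_n=z^np_n=z^n\pi_n/\|z^n\pi_n\|$, and let $\clm_n$ be the closure of $z^n\C[z]$ in $L^2(\mu)$. Then $\clm_n=\C f_n\oplus\clm_{n+1}$. In particular $\pi_n$ is unique. Also $\{f_n\}$ is orthonormal, and its orthogonal complement in $P^2(\mu)$ is the invariant subspace $\cln=\bigcap_n\clm_n$.

The space of polynomials of degree at most $n+J$ contains $f_0,\ldots,f_n$, so its projection onto $\cln$ has dimension at most $J$. Hence $\dim\cln\leq J$. A subnormal operator on a finite-dimensional space is normal, so $\cln$ is spanned by eigenvectors of $M_z$, that is, by indicator functions of atoms. Thus $\cln$ is reducing, and $P^2(\mu)\ominus\cln=P^2(\mu')$, where $\mu'$ is $\mu$ with these atoms removed.

Choose $r>0$ such that $\supp\mu$ has more than $J$ points in $|z|>r$. Then
\[
1\geq r^{2n}\int_{|z|>r}|p_n|^2\,d\mu,
\]
and the integral is the square of a norm on the polynomials of degree at most $J$. So the coefficients of $p_n$ are $O(r^{-n})$, and $\sum|f_n(z)|^2$ converges locally uniformly on $|z|<r$. Each element $\sum x_nf_n$ of $P^2(\mu')$ therefore defines an analytic function on this disc. The function determines $\{x_n\}$, since $f_n$ has a zero of order exactly $n$ at the origin.

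This correspondence fixes every polynomial $p$. Indeed, for each $m$ there are scalars $x_n$ with $p-\sum_{n<m}x_nf_n\in z^m\C[z]$, and (b) gives $x_n=\langle p,f_n\rangle$. So it identifies $P^2(\mu')$ with a band space, and $M_z$ with its shift. This shift is pure, because it is injective and the closures of the ranges of its powers have trivial intersection.

The last assertion follows from Lemma \ref{lem:reduction}, Bram's theorem and \eqref{eq:orth}.
\end{proof}

\section{Products with integer gaps}\label{sec:products}

Here we define the functions which will interpolate $-b_n/a_n$. For $w\in\C$ and an integer $\ell\geq1$, set
\[
E_{w,\ell}(s)=\omega\,\frac{s-w}{s-w+\ell},
\]
where the unimodular constant $\omega$ is chosen so that $E_{w,\ell}(0)>0$. (If $w\in\{0,\ell\}$, take $\omega=1$.)

\begin{Definition}\label{def:B}
Let $\nu$ be a measure on $[0,1]$ with $\nu((0,1])>0$, and let
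\[
F(s)=\int_{(0,1]}t^s\,d\nu(t)\qquad(\re s>0).
\]
The class $\clb(\nu)$ consists of the functions
\begin{equation}\label{eq:product}
\lambda(s)=c\,q^s\,\Pi(s),\qquad\Pi=\prod_iE_{\alpha_i,\lceil2\re\alpha_i\rceil}\;\prod_jE_{\rho_j,1}.
\end{equation}
Here $c\in\C$ and $0<q\leq1$, and $\{\alpha_i\}$ and $\{\rho_j\}$ are sequences, possibly finite or empty, with the following properties: $\re\alpha_i>0$,
\begin{equation}\label{eq:sum}
\sum_i\frac{1+\re\alpha_i}{1+|\alpha_i|^2}+\sum_j\frac{1+|\re\rho_j|}{1+|\rho_j|^2}<\infty,
\end{equation}
and the $\rho_j$ with $\re\rho_j>0$ are among the zeros of $F$, counted with multiplicity. We write $\clb$ for the union of all the classes $\clb(\nu)$.
\end{Definition}

Thus the factor belonging to $\alpha_i$ is a Blaschke factor for the right half-plane whose pole has been moved to the left until its distance from $\alpha_i$ is an integer.

\begin{Lemma}\label{lem:product}
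The product $\Pi$ converges absolutely and locally uniformly to a meromorphic function of finite order on $\C$. It has no poles on $[0,\infty)$, and
\[
\limsup_{x\to+\infty}x^{-1}\log|\Pi(x)|\geq0.
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:sum}, a bounded set contains the zeros of only finitely many factors. Let $E=E_{w,\ell}$ be a factor with $|w|\geq2$, and let $v=w-\ell$ be its pole. For both kinds of factors,
\[
|v|\geq|w|/2\quad\text{and}\quad\ell\,(1+|2\re w-\ell|)\leq4(1+|\re w|).
\]
Convergence now follows from \eqref{eq:sum} and the identities
\[
\frac{E(s)}{E(0)}-1=\frac{\ell s}{w(v-s)},\qquad E(0)^2-1=\frac{\ell(2\re w-\ell)}{|v|^2}.
\]
The sums of $|w|^{-2}$, $|v|^{-2}$ and $|w^{-1}-v^{-1}|$ over these factors are finite. So, apart from a rational and an exponential factor, $\Pi$ is a quotient of two Weierstrass products of genus one. Hence it has finite order.

The pole attached to $\alpha_i$ has negative real part. The pole $\rho_j-1$ is not in $[0,\infty)$, since $F$ has no positive zeros.

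Finally, let $x\geq1$. A factor whose zero $w$ has $\re w>0$ satisfies $|E(x)|\geq|x-w|/|x+1+\bar w|$. This is the modulus of a Blaschke factor for the half-plane $\re s>-\frac12$, and (F4) applies to the product of these Blaschke factors. If $\re\rho\leq0$, then
\[
0\leq-\frac1x\log|E_{\rho,1}(x)|=\frac1{2x}\log\Big(1+\frac{2x+2|\re\rho|+1}{|x-\rho|^2}\Big)\leq\frac{2(1+|\re\rho|)}{x^2+|\rho|^2}.
\]
By dominated convergence, the sum of these terms tends to $0$ as $x\to\infty$.
\end{proof}

For $\lambda\in\clb(\nu)$ and $k\geq0$, define
\begin{equation}\label{eq:phi}
\phi_k(x)=F\big(x+\tfrac k2\big)\prod_{j=0}^{k-1}\lambda\big(x-\tfrac k2+j\big).
\end{equation}
Because the gaps are integers, the poles in this product cancel in the following strong sense.

\begin{Lemma}\label{lem:ridge}
If $\lambda\in\clb(\nu)$ is as in \eqref{eq:product}, then $\phi_k$ is analytic on $\re x>\frac12$, and
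\[
|\phi_k(x)|\leq|c|^kF(\re x)\qquad(\re x>\tfrac12).
\]
In particular, $\lambda(s)=\phi_1(s+\frac12)/F(s+1)$ is of bounded type on $\re s>0$.
\end{Lemma}
\begin{proof}
We may assume that $k\geq1$, and it suffices to prove the estimate off a discrete set. Let $\sigma=\re x>\frac12$. The factor $cq^s$ contributes $c^kq^{k(x-1/2)}$ to \eqref{eq:phi}, and this has modulus at most $|c|^k$.

Next, $E_{w,\ell}(s)=\omega\,u(s)/u(s+1)$ with $u(s)=\prod_{i=0}^{\ell-1}(s-w+i)$. Up to a unimodular constant, this factor contributes
\begin{equation}\label{eq:telescope}
\frac{u(x-\frac k2)}{u(x+\frac k2)}=\prod_{t\in T}\frac{X-t}{X+t},
\end{equation}
where
\[
X=x-w+\tfrac{\ell-1}2,\qquad T=\big\{\tfrac{k-\ell+1}2,\ \tfrac{k-\ell+3}2,\ \ldots,\ \tfrac{k+\ell-1}2\big\}.
\]
If $t\in T$ is negative, then $-t\in T$, and the two corresponding terms cancel. So \eqref{eq:telescope} has modulus at most $1$ when $\re X\geq0$. This covers every $\alpha_i$, for which $\re X\geq\sigma-\frac12$, and every $\rho_j$ with $\re\rho_j\leq\sigma$.

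The remaining $\rho_j$ are zeros of $F$ in the half-plane $\re s>\sigma$, on which $|F|\leq F(\sigma)$. The points $x\pm\frac k2$ are symmetric in the boundary of this half-plane. Dividing $F$ by the Blaschke product of these zeros, we obtain
\[
\big|F(x+\tfrac k2)\big|\prod_{\re\rho_j>\sigma}\Big|\frac{x-\frac k2-\rho_j}{x+\frac k2-\rho_j}\Big|\leq F(\sigma).
\]
The lemma follows on multiplying the estimates.
\end{proof}

\section{Coefficient ratios of subnormal shifts}\label{sec:necessity}

We now prove that subnormality forces the product formula. By \eqref{eq:Dwave}, this reduces to a statement about measures whose moment functions satisfy a quadratic recurrence. The essential point is that the half-plane on which $F_k$ is bounded grows with $k$.

\begin{Theorem}\label{thm:structure}
Let $\eta$ be a probability measure on $\overline\D$ which is not rotation invariant, and let $\nu$ be its image under $z\mapsto|z|^2$. Suppose that the moment functions of $\eta$ satisfy
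\begin{equation}\label{eq:wave}
F_k(s)F_k(s+1)=F_{k+1}(s)F_{k-1}(s+1)\qquad(k\geq1,\ s>0).
\end{equation}
Then $F_1(s)/F_0(s+1)$ extends to a function in $\clb(\nu)$.
\end{Theorem}
\begin{proof}
Note that $F_0$ is the function $F$ of Definition \ref{def:B}. We continue the quotient to $\C$, pair its zeros with its poles, prove \eqref{eq:sum}, and then identify the zero-free factor.

\step{1} The identity \eqref{eq:wave} extends to $\re s>-k/2$. As in the proof of Theorem \ref{thm:berger}, it implies that no $F_k$ vanishes identically. It also says that the quotients
\begin{equation}\label{eq:lambda}
\lambda(s)=\frac{F_k(s)}{F_{k-1}(s+1)}\qquad(k\geq1,\ \re s>-k/2)
\end{equation}
agree on their common domains. So they define a meromorphic function $\lambda$ on $\C$, and
\begin{equation}\label{eq:iterate}
F_k(s)=\lambda(s)\lambda(s+1)\cdots\lambda(s+k-1)F(s+k)\qquad(\re s>-k/2).
\end{equation}

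\step{2} Write $\ord_s$ for the order of vanishing at $s$, which is negative at a pole. Call $k\in\Z_+$ \textit{admissible for $s$} if $\re s>-k/2$, and set
\[
R(s)=\min\{\ord_sF_k:k\text{ is admissible for }s\}\geq0\qquad(s\in\C).
\]
Let $s^*=s+k$, where $k$ is the least admissible integer. Note that $\re s^*>0$.

Fix a coset $\Lambda$ of $\Z$ in $\C$, and choose $m:\Lambda\to\Z$ with $m(s)-m(s+1)=\ord_s\lambda$. For $w\in\Lambda$ with $\re w>0$, put $e(w)=m(w)-\ord_wF$. By \eqref{eq:iterate},
\[
0\leq\ord_sF_k=m(s)-e(s+k)\qquad(s\in\Lambda,\ k\text{ admissible for }s).
\]
Hence $M(w)=\max_{j\geq0}e(w+j)$ is finite for $\re w>0$, and $R(s)=m(s)-M(s^*)$. Set
\[
A(w)=M(w)-M(w+1)\geq0,\qquad\Sigma_w=\{w-k:k\in\Z_+,\ k<2\re w\}.
\]
The string $\Sigma_w$ has $\lceil2\re w\rceil$ points, and $s\in\Sigma_w$ if and only if $w\in s^*+\Z_+$. Therefore
\[
M(s^*)-M((s+1)^*)=\sum_{w\in\Lambda,\ \re w>0}A(w)\big(1_{\Sigma_w}(s)-1_{\Sigma_w}(s+1)\big),
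\]
as the right side is a finite telescoping sum. The last bracket is the order of $E_{w,\lceil2\re w\rceil}$ at $s$. We have shown that
\begin{equation}\label{eq:divisor}
\ord_s\lambda=R(s)-R(s+1)+\sum_{\re w>0}A(w)\,\ord_sE_{w,\lceil2\re w\rceil}\qquad(s\in\C).
\end{equation}

Let $\{\alpha_i\}$ list each $w$ with $\re w>0$ exactly $A(w)$ times, and let $\{\rho_j\}$ list each $s\in\C$ exactly $R(s)$ times. If $\re w>0$, then $w^*=w$ and every $k$ is admissible. So $R(w)\leq\ord_wF$ and $R(w)\leq\ord_wF_1$, and also
\[
A(w)=\ord_w\lambda-R(w)+R(w+1)\leq\ord_w\lambda+\ord_{w+1}F=\ord_wF_1 .
\]
In particular, the $\rho_j$ in the open right half-plane are among the zeros of $F$. Since $F_1$ is bounded on $\re s>-\frac12$, the Blaschke condition for that half-plane gives \eqref{eq:sum} for these $\rho_j$ and for all the $\alpha_i$.

\step{3} We prove \eqref{eq:sum} for the $\rho_j$ with $\re\rho_j\leq0$. The functions $\phi_k(x)=F_k(x-\frac k2)$ are analytic and bounded by $1$ on $\re x>0$, and \eqref{eq:wave} becomes
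\begin{equation}\label{eq:wave2}
\phi_k(x-\tfrac12)\,\phi_k(x+\tfrac12)=\phi_{k-1}(x)\,\phi_{k+1}(x)\qquad(k\geq1,\ \re x>\tfrac12).
\end{equation}
This identity turns subharmonicity in $x$ into a discrete subharmonicity in $k$. To make this precise, put $W_k(y)=-\log|\phi_k(1+iy)|\geq0$. By (F2), $W_k(y)/(1+y^2)$ is integrable.

Let $G$ be the Green function of the strip $|\re x-1|<\frac12$. On the middle line of this strip, the Poisson kernel of each edge is $\chi(y)=1/(2\cosh\pi y)$. The Poisson--Jensen inequality for $\phi_k$, combined with \eqref{eq:wave2}, gives
\begin{equation}\label{eq:super}
W_k\geq\chi*(W_{k-1}+W_{k+1})+g_k\qquad(k\geq1),
\end{equation}
where $g_k(y)=\sum_\xi G(1+iy,\xi)$ and $\xi$ runs over the zeros of $\phi_k$ in the strip, with multiplicity.

Fix $N\geq1$, and let $L=(N+2)/2$ and $U(s)=\frac{\pi}{2L}\re\cot\frac{\pi s}{2L}$. The function $U$ is positive and harmonic on $0<\re s<L$, and it vanishes on both edges except at $0$. The difference $\re(1/s)-U(s)$ is bounded on this strip and non-negative on its edges, so $U(s)\leq\re(1/s)$. Also $U(s)\to\re(1/s)$ as $N\to\infty$. Put $u_k(y)=U(\frac{k+1}2+iy)$ for $0\leq k\leq N+1$. Then $u_{N+1}=0$ and
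\[
u_k=\chi*(u_{k-1}+u_{k+1})\qquad(1\leq k\leq N).
\]
The numbers $[k,l]=\int_\R W_k\,(\chi*u_l)$ are finite and non-negative. Multiply \eqref{eq:super} by $u_k$, integrate, and sum over $k$. Since $\chi$ is even,
\[
\begin{split}
\sum_{k=1}^N\int_\R g_ku_k&\leq\sum_{k=1}^N\big([k,k-1]+[k,k+1]-[k-1,k]-[k+1,k]\big)\\
&=[1,0]-[0,1]+[N,N+1]-[N+1,N]\\
&\leq[1,0]\leq\int_\R\frac{W_1(y)}{1+y^2}\,dy .
\end{split}
\]
In the last line we used $[N,N+1]=0$ and $\chi*u_0\leq u_1\leq(1+y^2)^{-1}$. Letting $N\to\infty$, Fatou's lemma yields
\begin{equation}\label{eq:green}
\sum_{k=1}^\infty\int_\R g_k(y)\,\frac{k+1}{(k+1)^2+4y^2}\,dy<\infty .
\end{equation}

Given $\rho$ with $\re\rho\leq0$, choose the integer $k\geq2$ with $\frac34\leq\re\rho+\frac k2<\frac54$. Then $\phi_k$ vanishes at $\xi=\rho+\frac k2$ to order at least $R(\rho)$. For $|y-\im\rho|\leq1$, the value $G(1+iy,\xi)$ is bounded below by a positive absolute constant. Moreover, $k+1$ is comparable to $1+|\re\rho|$. So the pair $(k,\xi)$ contributes to \eqref{eq:green} at least a fixed positive multiple of
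\[
R(\rho)\,\frac{1+|\re\rho|}{1+|\rho|^2}.
\]
Distinct points $\rho$ give distinct pairs, and \eqref{eq:sum} follows.

\step{4} We show that $\lambda$ has finite order. Both $\lambda$ and $F$ are of bounded type on $\re s>0$. By (F2) and Fubini's theorem, there is a point $s_0$ with $\re s_0>0$ such that
\[
\sum_{j=0}^\infty\frac{\big|\log|\lambda(s_0+j)|\big|+\big|\log|F(s_0+j)|\big|}{(1+j)^4}<\infty .
\]
Then \eqref{eq:iterate} gives $|F_{k-1}(s_0+1)|\geq\exp(-Ck^5)$, with $C$ independent of $k$. On the disc $|s-s_0|\leq k/2$, formula \eqref{eq:lambda} expresses $\lambda$ as a quotient of analytic functions bounded by $1$. By Jensen's formula, the Nevanlinna characteristic of $\lambda(s_0+\cdot)$ at radius $k/2$ is at most $-\log|F_{k-1}(s_0+1)|\leq Ck^5$.

\step{5} Form $\Pi$ as in \eqref{eq:product}. By Steps 2 and 3, $\Pi\in\clb(\nu)$. By \eqref{eq:divisor}, $\lambda/\Pi$ is entire and has no zeros. It has finite order by Step 4 and Lemma \ref{lem:product}, so $\lambda/\Pi=e^P$ for a polynomial $P$.

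By Lemma \ref{lem:ridge}, $e^P$ is of bounded type on $\re s>0$. Then (F3) and Harnack's inequality give $\re P(s)=O(|s|)$ as $s\to\infty$ in the sector $|\arg s|\leq\pi/4$. Hence $\deg P\leq1$. By (F2), the coefficient of $s$ in $P$ is real. Thus $\lambda=cq^s\Pi$ with $c\neq0$ and $q>0$.

Finally, for $x\geq0$ we have
\[
|\lambda(x)|=\frac{|F_1(x)|}{F(x+1)}\leq\frac{F(x+\frac12)}{F(x+1)}.
\]
The right side is non-increasing, because $F$ is log-convex. So $\lambda$ is bounded on $[0,\infty)$, and the last assertion of Lemma \ref{lem:product} forces $q\leq1$.
\end{proof}

\begin{Corollary}\label{cor:necessity}
If $M_z$ is subnormal on a band space with basis \eqref{eq:basis}, then there exists $\lambda\in\clb$ such that $-b_n/a_n=\lambda(n)$ for all $n\geq0$.
\end{Corollary}
\begin{proof}
The class $\clb$ contains the constants and is closed under multiplication by constants. Dilation multiplies $\{b_n/a_n\}$ by a constant. So does the reduction of Lemma \ref{lem:reduction}, in which $J$ is replaced by $J-\deg g$. We may therefore assume that $J\geq1$, that $\C[z]\subseteq\clh$, and that the representing measure $\mu$ is supported in $\overline\D$.

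By \eqref{eq:orth}, Theorem \ref{thm:berger}(b) holds with $\pi_n=p_n/a_n$. Let $N$ be as in Step 2 of the proof of that theorem. As the $\pi_n$ are unique, they are the polynomials constructed there. If $N<J$, then all $b_n$ vanish. If $N=J$, then by \eqref{eq:Dwave} we may apply Theorem \ref{thm:structure} to the normalization of $\mu^{[N]}$, and \eqref{eq:cramer} gives the result.
\end{proof}

\section{Construction of subnormal tridiagonal shifts}\label{sec:construction}

We turn to the converse of Corollary \ref{cor:necessity}. Lemma \ref{lem:ridge} bounds the functions $\phi_k$, whereas a positive measure requires pointwise bounds on inverse Laplace transforms. The next lemma converts bounds of the first kind into bounds of the second. We write $\widehat h(x)=\int_0^\infty e^{-x\tau}h(\tau)\,d\tau$, and functions on $[0,\infty)$ are extended by zero to $\R$.

\begin{Lemma}\label{lem:domination}
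Let $\kappa$ be a measure on $[0,\infty)$ with $0\in\supp\kappa$, and let $\Psi$ be its Laplace transform. Put
\[
\Omega(\tau)=\inf_{\sigma\geq0}e^{\sigma\tau}\Psi(\sigma)\qquad(\tau\geq0).
\]
Suppose that $H$ is analytic on $\re x>0$ with $|H(x)|\leq\Psi(\re x)$, and let $a\geq0$. Then $H(x)\,\widehat\Omega(x+a)^2=\widehat h(x)$ for a continuous function $h$ such that
\[
|h(\tau)|\leq128\,(\kappa*\Omega*\Omega)(\tau)\qquad(\tau>0).
\]
\end{Lemma}
\begin{proof}
We have $\kappa([0,\tau])\leq\Omega(\tau)\leq\Psi(0)$, so $\Omega>0$ on $(0,\infty)$. On $[0,\infty)$ the function $\Omega$ is log-concave, non-decreasing and upper semicontinuous, and hence continuous. For $\sigma>0$ put
\[
d\kappa_\sigma(t)=\frac{e^{-\sigma t}\,d\kappa(t)}{\Psi(\sigma)},\qquad\Omega_\sigma(t)=\frac{e^{-\sigma t}\Omega(t)}{\Psi(\sigma)}.
\]
Then $\kappa_\sigma$ is a probability measure and $\Omega_\sigma\leq1$.

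\step{1} On each half-plane $\re x\geq\sigma>0$, the function $H(x)\widehat\Omega(x+a)^2$ is bounded and has uniformly bounded $L^1$ norms on vertical lines. By the Paley--Wiener theorem it is the Laplace transform of a continuous function $h$, which is given by the inversion integral along any line $\re x=\sigma>0$. Plancherel's theorem yields
\[
|h(\tau)|\leq\frac{e^{\sigma\tau}\Psi(\sigma)}{2\pi}\int_\R|\widehat\Omega(\sigma+a+iy)|^2\,dy\leq e^{\sigma\tau}\Psi(\sigma)^3\int_0^\infty\Omega_\sigma^2 .
\]
On the other hand,
\[
(\kappa*\Omega*\Omega)(\tau)=e^{\sigma\tau}\Psi(\sigma)^3\,(\kappa_\sigma*\Omega_\sigma*\Omega_\sigma)(\tau).
\]
So it suffices to find, for each $\tau>0$, one $\sigma>0$ such that
\begin{equation}\label{eq:goal}
\int_0^\infty\Omega_\sigma^2\leq128\,(\kappa_\sigma*\Omega_\sigma*\Omega_\sigma)(\tau).
\end{equation}

\step{2} Fix $\sigma>0$, and let $m$ be the mean of $\kappa_\sigma$. By definition,
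\[
\Omega_\sigma(t)=\inf_{\theta\geq-\sigma}\int e^{\theta(t-t')}\,d\kappa_\sigma(t')\qquad(t\geq0).
\]
By Jensen's inequality, the integral is at least $1$ when $\theta(t-m)\geq0$. It is also at least $\kappa_\sigma([0,t])$ when $\theta\geq0$, and at least $\kappa_\sigma([t,\infty))$ when $\theta\leq0$. Therefore $\Omega_\sigma(m)=1$, and
\[
\kappa_\sigma([0,t])\leq\Omega_\sigma(t)\quad(t\leq m),\qquad\kappa_\sigma([t,\infty))\leq\Omega_\sigma(t)\quad(t\geq m).
\]
It follows that $I=I_\sigma=\{t\geq0:\Omega_\sigma(t)\geq\frac14\}$ is a compact interval of positive length $|I|$, that $m\in I$, and that $\kappa_\sigma(I)\geq\frac12$. Log-concavity gives $\Omega_\sigma(t)\leq4^{-\operatorname{dist}(t,I)/|I|}$, so
\[
\int_0^\infty\Omega_\sigma^2\leq\Big(1+\frac2{\log16}\Big)|I|\leq2|I|.
\]
Let $\xi_\sigma$ be the midpoint of $I$. For $t\in I$,
\[
(\Omega_\sigma*\Omega_\sigma)(3\xi_\sigma-t)\geq\frac{(1_I*1_I)(3\xi_\sigma-t)}{16}=\frac{|I|-|\xi_\sigma-t|}{16}\geq\frac{|I|}{32}.
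\]
Hence $(\kappa_\sigma*\Omega_\sigma*\Omega_\sigma)(3\xi_\sigma)\geq|I|/64$. This proves \eqref{eq:goal} for $\tau=3\xi_\sigma$.

\step{3} It remains to see that $\xi_\sigma$ takes every positive value. By log-concavity, $\Omega_\sigma>\frac14$ in the interior of $I_\sigma$, while $\Omega_\sigma<\frac14$ outside $I_\sigma$. Since $\Omega_\sigma(t)$ is continuous in $\sigma$, so are the endpoints of $I_\sigma$.

As $\sigma\to0$, we have $\Omega_\sigma(t)\to\Omega(t)/\Psi(0)$, and this limit exceeds $\frac14$ for all large $t$. So $\xi_\sigma\to\infty$. For $t\geq\epsilon>0$ we have
\[
\Omega_\sigma(t)\leq e^{-\sigma\epsilon/2}\,\frac{\Psi(0)}{\kappa([0,\epsilon/2])}.
\]
So $\xi_\sigma\to0$ as $\sigma\to\infty$, and the intermediate value theorem applies.
\end{proof}

\begin{Theorem}\label{thm:construction}
For every $\lambda\in\clb$ there is a tridiagonal space $\clh\supseteq\C[z]$ on which $M_z$ is subnormal and
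\[
-\frac{b_n}{a_n}=\lambda(n+1)\qquad(n\geq0).
\]
If $|c|\leq\frac1{600}$ in \eqref{eq:product}, then $\clh$ can be taken to be a weighted Bergman space on $\D$.
\end{Theorem}
\begin{proof}
By dilation we may assume that $|c|\leq\frac1{600}$. Let $\lambda\in\clb(\nu)$. Rescaling the variable $t$ multiplies $F$ by an exponential and does not change its zeros, so we may also assume that $1\in\supp\nu$.

Let $\kappa$ be the image of $t^{1/2}\,d\nu(t)$ under $t\mapsto-\log t$, so that $\Psi(x)=F(x+\frac12)$. Let $\Omega$ be as in Lemma \ref{lem:domination}, and put $h_0=\kappa*\Omega*\Omega$. Then $0<h_0(\tau)\leq\Psi(0)^3\tau$ for $\tau>0$. By Lemmas \ref{lem:ridge} and \ref{lem:domination}, there are functions $h_k$ such that
\[
\widehat{h_k}(x)=\phi_k\big(x+\tfrac12\big)\,\widehat\Omega\big(x+\tfrac k2\big)^2,\qquad|h_k|\leq128\,|c|^kh_0\qquad(k\geq0).
\]
Since $256\sum_{k\geq1}|c|^k<\frac12$, the function
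\[
\Theta(\tau,\theta)=h_0(\tau)+2\re\sum_{k=1}^\infty h_k(\tau)e^{ik\theta}
\]
lies between $\frac12h_0$ and $\frac32h_0$. Let $\mu$ be the image of $e^{-\tau/2}\,\Theta\,d\tau\,d\theta/2\pi$ under the map $z=e^{-\tau/2+i\theta}$. This is a finite positive measure with support $\overline\D$, and it is absolutely continuous with respect to area. For $n,k\geq0$,
\[
\int z^n\bar z^{n+k}\,d\mu=\widehat{h_k}\big(n+\tfrac{k+1}2\big)=\lambda(n+1)\cdots\lambda(n+k)\,\gamma_{n+k},
\]
where $\gamma_n=F(n+1)\,\widehat\Omega(n+\frac12)^2$. Hence Theorem \ref{thm:berger}(b) holds with $\pi_n=1-\lambda(n+1)z$. As $\mu$ has no atoms, $P^2(\mu)$ is the required space. Any $r<1$ may be used in Step 3 of the proof of that theorem, so the elements of $P^2(\mu)$ are analytic on $\D$.
\end{proof}

The spaces just constructed are \textit{analytic tridiagonal spaces} in the sense of \cite{DS}: they contain $\C[z]$, the sequence $\{|a_n/a_{n+1}|\}$ is bounded above and away from zero, and $\limsup|b_n/a_{n+1}|<1$. Indeed, we have $|a_n|^{-2}=\gamma_n-|\lambda_n|^2\gamma_{n+1}$ and $\gamma_{n+1}/\gamma_n\to1$, and Lemma \ref{lem:ridge} gives $\limsup|\lambda_n|\leq|c|\leq\frac1{600}$.

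\section{Classification of subnormal tridiagonal shifts}\label{sec:classification}

We can now answer the question of Adams, Feldman and McGuire. By Lemma \ref{lem:reduction}, a bounded shift on a tridiagonal space which does not contain $\C[z]$ is a weighted shift, and Berger's theorem applies to it. By dilation, it is enough to treat contractions. Recall that \eqref{eq:gram} expresses $\gamma_n$ in terms of $\{a_n\}$ and $\{b_n\}$.

\begin{Theorem}\label{thm:main}
Let $\clh\supseteq\C[z]$ be a tridiagonal space with orthonormal basis $\{(a_n+b_nz)z^n\}_{n\geq0}$. Then $M_z$ is a subnormal contraction on $\clh$ if and only if the following conditions hold.
\begin{enumerate}[\rm(i)]
\item There is a measure $\nu$ on $[0,1]$ with $\gamma_n=\int t^n\,d\nu(t)$ for all $n\geq0$.
\item There is $\lambda\in\clb(\nu)$ with $-b_n/a_n=\lambda(n)$ for all $n\geq0$.
\item With $\phi_k$ as in \eqref{eq:phi}, for each $\zeta\in\D$ the series
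\[
\Gamma_n(\zeta)=\gamma_n+2\re\sum_{k=1}^\infty\phi_k(n)\zeta^k\qquad(n\geq1)
\]
converge, and $\{\Gamma_{n+1}(\zeta)\}_{n\geq0}$ is a Hausdorff moment sequence.
\end{enumerate}
The measure $\nu$ and the function $\lambda$ are unique.
\end{Theorem}
\begin{proof}
Uniqueness follows from the Weierstrass theorem, Lemma \ref{lem:ridge} and (F1).

Suppose that $M_z$ is a subnormal contraction with representing measure $\mu$. Then (i) holds with $\nu$ the image of $\mu$ under $z\mapsto|z|^2$. If $\mu$ is rotation invariant, then all $b_n$ vanish, and (ii) and (iii) hold with $\lambda=0$. Otherwise \eqref{eq:Dwave} and \eqref{eq:cramer} hold with $N=1$, and Theorem \ref{thm:structure}, applied to the normalization of $\mu$, gives (ii). Write $z=|z|e^{i\theta}$. By \eqref{eq:iterate}, we have $\phi_k(n)=\int|z|^{2n}e^{-ik\theta}\,d\mu$ for $n\geq1$. Hence
\[
\Gamma_n(\zeta)=\int_{z\neq0}|z|^{2n}\,\frac{1-|\zeta|^2}{|e^{i\theta}-\zeta|^2}\,d\mu(z),
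\]
which proves (iii).

Conversely, assume (i)--(iii). Let $\nu_\zeta$ be the measure on $[0,1]$ with $\int t^{n-1}\,d\nu_\zeta=\Gamma_n(\zeta)$ for all $n\geq1$. It depends weak-$*$ continuously on $\zeta$, since its moments do. For $r<1$, the measure $d\nu_{re^{i\theta}}(t)\,d\theta/2\pi$ on $[0,1]\times\partial\D$ has mass $\gamma_1$, and it assigns the integral $r^k\phi_k(n)$ to $t^{n-1}e^{-ik\theta}$. A weak-$*$ limit point $\tilde\mu$ as $r\to1$ therefore satisfies
\[
\int t^{n-1}e^{-ik\theta}\,d\tilde\mu=\phi_k(n)\qquad(n\geq1,\ k\geq0).
\]
The case $k=0$ shows that the first marginal of $\tilde\mu$ is $t\,d\nu(t)$. Let $\mu$ be the sum of $\nu(\{0\})\delta_0$ and the image of $t^{-1}\,d\tilde\mu$ under $z=\sqrt t\,e^{i\theta}$. Then $\mu$ is a finite measure on $\overline\D$, and $\int|z|^{2n}\,d\mu=\gamma_n$ for all $n\geq0$.

Let $k\geq1$, and let $F_k$ be the $k$-th moment function of $\mu$. The functions $F_k(x-\frac k2)$ and $\phi_k(x)$ are bounded and analytic on $\re x>\frac12$, the latter by Lemma \ref{lem:ridge}. They agree at the positive integers, so they coincide by (F1). They also agree at $x=\frac12$ when $k=1$, by continuity, since $\lambda$ has no pole at $0$. Taking $x=n+\frac k2$ and using \eqref{eq:gram}, we get
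\[
\int z^n\bar z^{n+k}\,d\mu=\lambda_n\cdots\lambda_{n+k-1}\gamma_{n+k}=\langle z^n,z^{n+k}\rangle\qquad(n\geq0).
\]
Thus $\mu$ is a representing measure supported in $\overline\D$.
\end{proof}

When all $b_n$ vanish, (ii) and (iii) follow from (i), and we recover Berger's theorem. In general, the product formula alone has strong consequences. The first is a theorem of M\"untz type.

\begin{Corollary}
Let $Z$ be a proper subset of $\Z_+$. There is a subnormal tridiagonal shift with $\{n:b_n=0\}=Z$ if and only if $\sum_{n\in Z}1/(n+1)<\infty$.
\end{Corollary}
\begin{proof}
Necessity follows from Corollary \ref{cor:necessity}, Lemma \ref{lem:ridge} and (F1). For sufficiency, apply Theorem \ref{thm:construction} to
\[
\lambda(s)=\prod_{n\in Z}E_{n+1,2n+2}(s)=\prod_{n\in Z}\frac{n+1-s}{n+1+s}.\qedhere
\]
\end{proof}

In the truncated spaces of \cite{DS}, only finitely many $b_n$ are non-zero. So the shift on such a space is never subnormal unless the kernel is diagonal. Next we treat rational ratios.

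\begin{Corollary}\label{cor:rational}
Let $Q\neq0$ be a rational function. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For some $n_0\in\Z_+$ there is a subnormal tridiagonal shift with $b_n/a_n=Q(n+n_0)$ for all $n\geq0$.
\item $Q(s)=c\,P(s)/P(s+1)$ for a constant $c$ and a polynomial $P$.
\end{enumerate}
If the zeros of $P$ lie in $\re s\leq-1$, then one can take $n_0=0$.
\end{Corollary}
\begin{proof}
Assume (b), and choose $n_0$ so that $P(s+n_0-1)$ has no zeros in $\re s>0$. Then $-Q(s+n_0-1)$ belongs to $\clb$, and Theorem \ref{thm:construction} gives (a).

Assume (a). By Corollary \ref{cor:necessity} and (F1), the function $\lambda(s)=-Q(s+n_0)$ is of the form \eqref{eq:product}. Let $A(s)$ and $R(s)$ be the multiplicities of $s$ in $\{\alpha_i\}$ and $\{\rho_j\}$. By \eqref{eq:sum}, $R$ vanishes at infinitely many points of each progression $s+\Z_+$ or $s-\Z_+$. For $\re s>0$ we have $\ord_s\lambda=A(s)+R(s)-R(s+1)$, and summation gives
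\[
R(s)+\sum_{j\geq0}A(s+j)=\sum_{j\geq0}\ord_{s+j}\lambda .
\]
Since $\lambda$ is rational, there are only finitely many $\alpha_i$. It follows that $R(s)=R(s+1)$ for all but finitely many $s\in\C$, so there are only finitely many $\rho_j$. Then $q^s$ is rational, and hence $q=1$. Each factor $E_{w,\ell}$ has the form in (b), and so does $Q$.
\end{proof}

Note that $P(s)/P(s+1)=1-(\deg P)/s+O(s^{-2})$ at infinity. So the ratio $1/(n+1)$ does not occur, and $(n+x)/(n+y)$ can occur only if $y-x\in\Z_+$. If $x\geq1$ and $y-x\in\Z_+$, then it does occur, with $P(s)=(s+x)(s+x+1)\cdots(s+y-1)$. The ratio $2^{-n}$ occurs by Theorem \ref{thm:construction}.

\section{Final comments and examples}\label{sec:final}

To apply Theorem \ref{thm:main}, it is convenient to prescribe $\nu$ and $\lambda$ first. Suppose that $1\in\supp\nu$, and that the sequence $\lambda_n=\lambda(n)$ converges and satisfies $\sup|\lambda_n|<1$. Let $\gamma_n$ be the moments of $\nu$, and set
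\[
a_n=(\gamma_n-|\lambda_n|^2\gamma_{n+1})^{-1/2},\qquad b_n=-\lambda_na_n .
\]
Then $a_n/a_{n+1}\to1$, and the series in \eqref{eq:gram} telescopes to $\gamma_n$. We obtain an analytic tridiagonal space on $\D$ with $\|z^n\|^2=\gamma_n$. Since $\{\gamma_n\}$ is bounded, any representing measure is supported in $\overline\D$. So, if $\lambda\in\clb(\nu)$, subnormality is equivalent to (iii). To test (iii), we use the fact that a signed measure on $[0,1]$ is determined by its moments.

\begin{Example}
Let $0<c<1$, and let
\[
\gamma_n=\frac1{n+1},\qquad\lambda_n=c\,\frac{2n+3}{2n+5}.
\]
We claim that $M_z$ is subnormal if and only if $c\leq\frac45$. Here $d\nu=dt$ and $\lambda=cE_{-3/2,1}$, and
\[
\phi_k(n)=\frac{c^k\,(n+\frac32-\frac k2)}{(n+\frac32+\frac k2)(n+1+\frac k2)}=\int_0^1t^n(c\sqrt t)^k\big(1-2k(1-\sqrt t)\big)\,dt .
\]
Let $P_r(\theta)$ be the Poisson kernel, and write $c\sqrt t\,\zeta=re^{i\theta}$. Then
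\[
\Gamma_n(\zeta)=\int_0^1t^n\big(P_r(\theta)-2(1-\sqrt t)\,r\,\partial_rP_r(\theta)\big)\,dt .
\]
The maximum of $\partial_rP_r/P_r$ over $\theta$ is $2/(1-r^2)$. With $y=\sqrt t$, condition (iii) therefore says that $1-c^2y^2-4cy(1-y)\geq0$ for $0\leq y\leq1$. The minimum is attained at $y=2/(4-c)$ and equals $(4-5c)/(4-c)$, which proves the claim.
\end{Example}

One might hope to replace (iii) by something simpler. The next example shows that, even for geometric ratios, deciding subnormality includes deciding whether an arbitrary cosine polynomial with positive coefficients is non-negative.

\begin{Example}
Let $d_0=1$ and $d_1,\ldots,d_N>0$. For $0<q<1$, put
\[
w_j=d_{N-j}\,q^{-j(N-j)/2}\quad(0\leq j\leq N),\qquad w_j=3^j\max_{i\leq N}w_i\quad(j>N).
\]
Take $\nu=\sum_{j\geq0}4^{-j}w_j\delta_{q^j}$ and $\lambda(s)=\frac14q^{s+1/2}$. Then $\phi_k(n)=4^{-k}q^{kn}F(n+\frac k2)$, and hence
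\[
\Gamma_n(\zeta)=\sum_{j=0}^\infty4^{-j}q^{jn}\,T_j(\zeta),\qquad T_j(\zeta)=w_j+2\re\sum_{k=1}^jq^{k(j-k)/2}\,w_{j-k}\,\zeta^k .
\]
So (iii) holds if and only if every $T_j$ is non-negative on $\D$. For $j>N$ this is true, because $w_j>2\sum_{i<j}w_i$. For $j\leq N$ we have
\[
q^{j(N-j)/2}\,T_j(\zeta)=d_{N-j}+2\re\sum_{k=1}^jd_{N-j+k}\,q^{k(N-j)/2}\,\zeta^k .
\]
If $q$ is small enough, this is positive for all $j<N$, and only $T_N$ remains. For such $q$, the shift is subnormal if and only if
\[
1+2\sum_{k=1}^Nd_k\cos k\theta\geq0\qquad(\theta\in\R).
\]
\end{Example}

Corollary \ref{cor:necessity} and Theorem \ref{thm:construction} differ by one term of the sequence. Our last example shows that $\lambda(n+1)$ cannot be replaced by $\lambda(n)$ in that theorem.

\begin{Example}
For $i\geq1$, let $k_i=2^i$, $\delta_i=\exp(-k_i^2)$ and $\alpha_i=(k_i-\delta_i)/2$. Then $\lambda=\prod_iE_{\alpha_i,k_i}$ belongs to $\clb$. Suppose that a subnormal tridiagonal shift has $\lambda_n=\lambda(n)$ for all $n\geq0$. This sequence is not constant, so the space contains $\C[z]$ and has a representing measure. Letting $s$ decrease to $-k/2$ in \eqref{eq:iterate}, we find a constant $C$ such that
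\[
\big|\lambda(-\tfrac k2)\,\lambda(1-\tfrac k2)\cdots\lambda(\tfrac k2-1)\big|\leq C^k\qquad(k\geq1).
\]
Now use \eqref{eq:telescope} at $x=0$. For the $i$-th factor we have $X=(\delta_i-1)/2<0$, so every factor contributes a number of modulus at least $1$. For $k=k_i$, the term $t=\frac12$ of the $i$-th factor has modulus at least $1/\delta_i=\exp(k^2)$. This is a contradiction for large $i$.
\end{Example}

We close with a comment on the zeros $\rho_j$ in the right half-plane. Definition \ref{def:B} specifies them through a measure $\nu$, and we do not give an intrinsic description of the sets that arise (see \cite{KV} for work on zeros of such transforms). There is, however, a simple sufficient condition:
\[
\sum_{\re\rho_j>0}\frac1{|\im\rho_j|}<\infty .
\]
To see this, put $t_j=\exp(-\pi/|\im\rho_j|)$, and let $\nu_j$ be the probability measure proportional to $\delta_1+t_j^{-\re\rho_j}\delta_{t_j}$. Then $\int t^{\rho_j}\,d\nu_j=0$. Since $\prod t_j>0$, the multiplicative convolution of all the $\nu_j$ is a probability measure $\nu$ on $(0,1]$. Its Mellin transform vanishes at each of these $\rho_j$, with at least the required multiplicity.

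\end{document}
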